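\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,setspace,titlesec}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\titlelabel{\thetitle.\quad}
\titleformat*{\section}{\bfseries\Large\centering}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theremark}{A\arabic{remark}}

\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\operatorname{Var}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\Fp{\mathcal{F}_{\mathrm{path}}}
\def\by{\bm{y}}
\def\bY{\bm{Y}}
\def\bx{\bm{x}}
\def\Vd{V_{\mathrm d}}
\def\Vu{V_{\mathrm u}}
\def\vd{v_{\mathrm d}}
\def\vu{v_{\mathrm u}}

\begin{document}
\allowdisplaybreaks
\onehalfspacing

\title{\bf Exact Sensitivity Analysis for Observational Studies with Overlapping Matched Sets}
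\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matching with replacement gives every treated unit its closest controls, but the matched sets then overlap, whereas Rosenbaum's sensitivity analysis for unmeasured confounding needs them to be disjoint. Li (2024) justified that analysis for every outcome-blind algorithm that matches without replacement. We remove the restriction to disjoint sets. Starting from the data, we draw a random path of outcome swaps between matched units, and we derive the exact conditional distribution of the position of the data on this path. Its only unknowns are Li's biases for pairs of units that were directly matched. The resulting $p$-value is valid in finite samples under any pattern of overlap, and is exact at a least favorable null distribution. For bounded scores with no dominating unit, it is asymptotically equivalent, near that distribution, to the normal test that knows the true variance. With nearest neighbor matching, it detects an effect whenever the sharp population bound on the effect is positive. Its validity extends to matching algorithms that use the outcomes.
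\end{abstract}

\section{Introduction}

An observational study compares groups that were not formed by randomization. Matching makes the groups similar in their measured covariates, and a sensitivity analysis asks how much unmeasured confounding would be needed to explain the difference in outcomes that remains. The analysis of \citet{R87,R02} is attractive because its $p$-values require no outcome model and, for matched pairs, no large-sample approximation.

Rosenbaum's justification assumes exact matching, and can fail without it \citep{GR23}. \citet{PH24} and \citet{PY24} modify the randomization distribution to reflect the propensity score and the matching algorithm, and \citet{Jin26} shows that no modification is needed asymptotically for optimal pairs in at most three dimensions when controls are abundant. The work closest to ours is \citet{Li24}. He conditions on all covariates and treatments and on the sorted outcomes of each matched set, and shows that the remaining permutation distribution has Rosenbaum's form. The bias of each set is then the product of a term for matching quality and a term for unmeasured confounding. The matching algorithm can be arbitrary, as long as it ignores the outcomes and matches without replacement.

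All of these results require disjoint matched sets, as do recent refinements such as \citet{WL23} and \citet{LFX26}. This is a real limitation. Pair matching without replacement is in general inconsistent when treated units outnumber controls in some region \citep{S22}. Additional controls per treated unit can make a study less sensitive to bias \citep{R13}, but disjoint sets soon exhaust the supply. Matching with replacement avoids both problems. Its inferential theory, however, is asymptotic and assumes no unmeasured confounding \citep{AI06,F21,LDH23}. We know of no finite-sample sensitivity analysis for it, short of discarding matches or merging sets until no overlap is left.

In this paper we extend Li's theorem to matched sets that overlap in any way. We condition on a random path of outcome swaps through the observed data. Theorems \ref{thm:exact} and \ref{thm:valid} give the exact conditional distribution and a sharp worst-case $p$-value, with no condition on the overlap, the sample size or the moments of the outcomes. Theorem \ref{thm:comp} recovers Li's theorem for pairs as a special case. Theorem \ref{thm:asy} gives the limiting power, and shows that exactness costs nothing asymptotically near a least favorable distribution. Theorems \ref{thm:bound} and \ref{thm:nn} give a closed-form bound and apply it to nearest neighbor matching. Theorem \ref{thm:general} allows the matching to depend on the outcomes.

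The construction borrows several ideas. Running a chain in both directions from the data, with a random split of the steps, is the serial method of \citet{BC89}, and \citet{BWBS20} use pairwise swaps in a test of that family. Those tests need a chain that preserves a known null distribution. Our null distribution is unknown and our chain does not preserve it. We weight the visited states instead, in the spirit of the weighted $p$-values of \citet{H12} and the trajectory weights of \citet{RV19}. The weights are ratios of upward to downward rates, like those of the broad histogram method \citep{OPH96}.

\section{Notation, Framework and Assumptions}

\subsection{Data before matching}

Unit $\ell\in\{1,\ldots,N\}$ has real potential outcomes $Y^1_\ell$ and $Y^0_\ell$, covariates $X_\ell$, treatment indicator $Z_\ell$, and observed outcome $Y_\ell=Y_\ell^{Z_\ell}$. Write $\bY=(Y_1,\ldots,Y_N)$.

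\begin{assumption}\label{a:iid}
The vectors $(Y^1_\ell,Y^0_\ell,X_\ell,Z_\ell)$ are independent copies of $(Y^1,Y^0,X,Z)$.
\end{assumption}

Let $p(\cdot\mid x)$ be the density of $Y^0$ given $X=x$, let $p_z(\cdot\mid x)$ be its density given $(X,Z)=(x,z)$, and let $\pi_z(x,y)=\Pr(Z=z\mid X=x,Y^0=y)$. Let $f$ be the density of $\bY$ given all covariates and treatments. All densities are taken with respect to one $\sigma$-finite measure or its product, so discrete outcomes are included. We take them to be positive on the outcome space, so that the ratios below are defined. The null hypothesis is $H_0:Y^1=Y^0$, under which $f(\by)=\prod_\ell p_{Z_\ell}(y_\ell\mid X_\ell)$. A constant effect $c$ is tested by using $Y_\ell-cZ_\ell$ as the outcome.

\subsection{Matching with or without replacement}

An algorithm uses the covariates, the treatments and possibly independent random numbers to produce sets $\M_1,\ldots,\M_I$. Set $i$ consists of a treated unit $i1$ and distinct controls $i2,\ldots,in_i$, where $n_i\ge2$. \emph{Any unit, treated or control, may belong to any number of sets.} This covers nearest neighbor matching with replacement and the design consisting of all treated--control pairs within a caliper. A stratum with several treated units is represented by several sets.

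Let $\G$ be the information in the covariates, the treatments and the matched sets. A \emph{component} is a connected component of the graph on the units that joins each $i1$ to $i2,\ldots,in_i$.

\subsection{Scores and test statistics}\label{sec:stat}

For an outcome vector $\by$, unit $ij$ has the score $q_{ij}=\phi_i(y_{ij},y_{i(\cdot)})$ in set $i$, where $y_{i(\cdot)}$ lists the sorted outcomes of that set. The function $\phi_i$ may depend on $\G$, so sets can be weighted. In \S\ref{sec:main} it may also depend on the sorted outcomes of every component. For disjoint sets this includes the class of \citet{Li24}, and in particular the m-statistics of \citet{R07}.

Fix $\Gamma\ge1$, which may depend on $\G$. Let $\mu_i$ be the unique number for which
\begin{equation}\label{eq:mu}
a_{ij}=(q_{ij}-\mu_i)_+,\quad b_{ij}=(\mu_i-q_{ij})_+,\quad A_i=\sum_{j=1}^{n_i}a_{ij},\quad B_i=\sum_{j=1}^{n_i}b_{ij}
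\quad\text{satisfy}\quad B_i=\Gamma A_i .
\end{equation}
The maximum of $\sum_j\theta_j(q_{ij}-\mu_i)$ over $\theta\in[1,\Gamma]^{n_i}$ is $\Gamma A_i-B_i=0$. Hence
\begin{equation}\label{eq:mumax}
\mu_i=\max\Big\{\sum_j\theta_jq_{ij}:\ \sum_j\theta_j=1,\ 0\le \theta_j\le\Gamma\theta_k\text{ for all }j,k\Big\},
\end{equation}
which is the worst-case expectation of \citet{GKR00}. Our statistic is the usual sum of treated scores minus their worst-case expectations:
\[
W_i=q_{i1}-\mu_i,\qquad S=\sum_{i=1}^IW_i=D-U,\qquad\text{where}\quad D=\sum_{i=1}^Ia_{i1},\quad U=\sum_{i=1}^Ib_{i1}.
\]
These are functions of $\by$, evaluated at $\bY$ unless indicated otherwise. Validity will not need the next condition, but some results on power will use it.

\begin{condition}\label{c:mono}
Each $\phi_i$ is nondecreasing in its first argument. Each $W_i$ is nondecreasing in every treated outcome and nonincreasing in every control outcome.
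\end{condition}

Condition \ref{c:mono} holds for sets of any size when $q_{ij}=s_i(y_{ij})$ with $s_i$ nondecreasing, since $W_i=\min_\theta\sum_j\theta_j(q_{i1}-q_{ij})$ by \eqref{eq:mumax}. It also holds for pairs with $q_{i1}=-q_{i2}=\psi_i(y_{i1}-y_{i2})$ and $\psi_i$ odd and nondecreasing, since then $W_i=q_{i1}-|q_{i1}|(\Gamma-1)/(\Gamma+1)$.

\section{Matched studies with overlapping sets}\label{sec:main}

\subsection{Conditioning on sorted outcomes versus conditioning on a path}\label{sec:path}

Overlap cannot be ignored. Suppose $I$ treated units share one control and all outcomes are independent draws from one continuous distribution. The number of positive differences is uniform on $\{0,\ldots,I\}$, so the size of the usual sign test tends to $1/2$.

Conditioning on the sorted outcomes of each set does not work either. Suppose the outcomes are distinct, each treated unit is used once, and each control is used at least twice. The treated outcome of a set is then the one value that appears in no other set, so the statistic is constant. We could condition only on the sorted outcomes of each component. But a component may contain the whole sample, and treating it as one matched set compares units with very different covariates.

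We therefore condition on a random object. For $j\ge2$, let $\tau_{ij}\by$ be $\by$ with the outcomes of units $i1$ and $ij$ exchanged. With $0/0=0$, define the downward and upward rates
\[
d_{ij}(\by)=\frac{a_{i1}b_{ij}}{B_i},\qquad u_{ij}(\by)=\frac{b_{i1}a_{ij}}{A_i}.
\]
The swap $\tau_{ij}$ exchanges $q_{i1}$ and $q_{ij}$ and preserves $\mu_i$. Since also $a_{i1}b_{i1}=0$, \eqref{eq:mu} gives
\begin{equation}\label{eq:rates}
\sum_{j\ge2}d_{ij}=a_{i1},\qquad\sum_{j\ge2}u_{ij}=b_{i1},\qquad u_{ij}(\by)=\Gamma\,d_{ij}(\tau_{ij}\by).
\end{equation}
A \emph{downward step} moves from $\by$ to $\tau_{ij}\by$ with probability $d_{ij}(\by)/D(\by)$. An \emph{upward step} does so with probability $u_{ij}(\by)/U(\by)$. After each step the scores of all affected sets are recomputed. Given a positive integer $L$ determined by $\G$, we build a path as follows.
\begin{enumerate}
\item Draw $J$ uniformly from $\{0,\ldots,L\}$.
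\item Starting at $\bY$, take downward steps until $J$ steps are taken or $D=0$.
\item Starting again at $\bY$, take upward steps until $L-J$ steps are taken or $U=0$.
\item Join the reversed downward walk to the upward walk to form $(\by^{(0)},\ldots,\by^{(m)})$. Let $K$ be the number of downward steps, so that $\by^{(K)}=\bY$.
\end{enumerate}
When the walks are certain to stop, we allow $L=\infty$, meaning that neither walk has a limit on its length. This is so if each $\phi_i$ is nondecreasing in its first argument. Each upward step then increases the sum of the treated ranks, so $m\le N^2$.

We condition on $\Fp=\{\G,(\by^{(0)},\ldots,\by^{(m)})\}$. The position $K$ of the data remains random.

\subsection{Matching quality, unmeasured confounding strength, and biases along the path}

The step from $\by^{(r-1)}$ to $\by^{(r)}$ exchanges the outcomes of a treated unit $t$ and a control $c$ matched to it. Suppose $t$ holds $y'$ before this step and $y$ after it. Under $H_0$, Bayes' rule gives
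\begin{equation}\label{eq:R}
R_r\equiv\frac{f(\by^{(r)})}{f(\by^{(r-1)})}
=\frac{p_1(y\mid X_t)\,p_0(y'\mid X_c)}{p_1(y'\mid X_t)\,p_0(y\mid X_c)}
=\frac{p(y\mid X_t)/p(y\mid X_c)}{p(y'\mid X_t)/p(y'\mid X_c)}\cdot
\frac{\pi_0(X_c,y')/\pi_0(X_c,y)}{\pi_1(X_t,y')/\pi_1(X_t,y)} .
\end{equation}
This is the bias that \citet{Li24} assigns to the pair $(t,c)$ with outcomes $y$ and $y'$, factored into his matching quality and unmeasured confounding strength. Both values were observed in the component of $t$, though not necessarily on $t$ and $c$. Covariates are compared only between directly matched units, however large the component is.

\subsection{The exact conditional distribution and a sharp $p$-value}

Define the known weights $\omega_k$, with $\omega_0=1$, and the $p$-value $P_\Gamma$ by
\begin{equation}\label{eq:p}
\omega_k=\prod_{r=1}^k\frac{U(\by^{(r-1)})}{D(\by^{(r)})},\qquad
P_\Gamma=\frac{\sum_{k=K}^m\omega_k}{\sum_{k=0}^m\omega_k}.
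\end{equation}

\begin{theorem}\label{thm:exact}
Under Assumption \ref{a:iid} and $H_0$, for any matched sets, scores and $L$ as above,
\[
\Pr(K=k\mid\Fp)\ \propto\ \omega_k\prod_{r=1}^k\frac{R_r}{\Gamma}\qquad(k=0,\ldots,m).
\]
\end{theorem}

If no bias exceeds $\Gamma$, the unknown product is nonincreasing in $k$, so it can only move $K$ downward. This identifies the worst case.

\begin{theorem}\label{thm:valid}
Suppose Assumption \ref{a:iid} and $H_0$ hold.
\begin{enumerate}
\item[(i)] On the event that $R_r\le\Gamma$ for all $r$, we have $\Pr(P_\Gamma\le\alpha\mid\Fp)\le\alpha$ for all $\alpha\in[0,1]$. In particular, $\Pr(P_\Gamma\le\alpha\mid\G)\le\alpha$ if \eqref{eq:R} is at most $\Gamma$ for all matched $(t,c)$ and all $y,y'$.
\item[(ii)] Let $\xi$ be an independent uniform variable on $(0,1)$. On the event that $R_r=\Gamma$ for all $r$, the variable $P_\Gamma-\xi\omega_K/\sum_k\omega_k$ is uniform on $(0,1)$ given $\Fp$.
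\item[(iii)] Let $\Gamma$ be constant and each $\phi_i$ be nondecreasing in its first argument. For every distribution of $(X,Z)$ and every matching algorithm, some null distribution with binary outcomes gives the event in (ii) probability one.
\end{enumerate}
\end{theorem}

If all sets are pairs, overlapping or not, then $D$ depends on $\Gamma$ only through a factor $1/(1+\Gamma)$, and $U$ only through a factor $\Gamma/(1+\Gamma)$. One path then serves for every $\Gamma$. The weight $\omega_k$ is $\Gamma^k$ times its value at $\Gamma=1$, and $P_\Gamma$ is nondecreasing in $\Gamma$.

\subsection{Connection to the analyses for disjoint sets}

Two classical tests are cases of \eqref{eq:p} with $L=\infty$ and the pair scores $q_{i1}=1(y_{i1}>y_{i2})$ and $q_{i2}=1(y_{i2}>y_{i1})$. For $n$ disjoint untied pairs, $K$ counts the positive differences and $\omega_k=\binom nk\Gamma^k$. This is Rosenbaum's bound for the sign test. For binary outcomes and all pairs between $N_1$ treated units and $N_0$ controls, the state with $a$ of the $s$ successes among the treated has weight proportional to $\binom{N_1}{a}\binom{N_0}{s-a}\Gamma^a$. This is his bound for Fisher's exact test.

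We may also draw independent paths, one in each component $b$, using only the sets of that component. Let $K_b$ be the position of the data on path $b$.

\begin{theorem}\label{thm:comp}
Suppose Assumption \ref{a:iid} and $H_0$ hold, and condition on $\G$ and all the paths. The $K_b$ are independent, with the distributions in Theorem \ref{thm:exact}. Let $\bar K_b$ be independent variables with probabilities proportional to the weights of path $b$. If no bias exceeds $\Gamma$, then $\sum_bt_b(K_b)$ is stochastically at most $\sum_bt_b(\bar K_b)$ for any nondecreasing functions $t_b$.
\end{theorem}

Take disjoint pairs and $L=\infty$. A pair with equal scores contributes a constant. For any other pair, the path consists of its two orderings and has weights $(1,\Gamma)$, so the paths carry no additional randomness. The treated unit holds the larger score with probability $R/(1+R)$, where $R$ is \eqref{eq:R} at the pair's own outcomes, independently across pairs. This is Theorem 1 of \citet{Li24}. When $t_b$ is the treated score, the bound in Theorem \ref{thm:comp} is exactly Rosenbaum's. Remark \ref{rmk:sets} treats Li's bias measure for larger disjoint sets.

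\section{Power of the exact test}

\subsection{The limiting $p$-value and its connection to the normal test}

In this subsection, all probabilities are conditional on $\G$, and we do not assume $H_0$. The design, the scores, $\Gamma$, $L$ and the outcome distributions may all change as $N\to\infty$.

Write $i\sim k$ if $\M_i$ and $\M_k$ intersect, including when $i=k$. Let $w_i$ bound $\max_jq_{ij}-\min_jq_{ij}$ for all $\by$, and put
\[
\rho_i=\sum_{k\sim i}w_k,\qquad\rho=\max_i\rho_i,\qquad\nu^2=\sum_iw_i\rho_i,\qquad\sigma^2=\Var(S),\qquad\epsilon=\frac{\rho\nu^2}{\sigma^3}.
\]

\begin{condition}\label{c:asy}
(a) $\epsilon\to0$. (b) $T=L\sigma/\E(D)\to\infty$, and either $T\epsilon\to0$ or Condition \ref{c:mono} holds.
\end{condition}

To interpret (a), let $\lambda_\ell=\sum_{i:\ell\in\M_i}w_i$ be the total weight of unit $\ell$. Suppose the sets have bounded size and $\sigma^2$ has the order of its upper bound $\sum_\ell\lambda_\ell^2$. Then (a) is equivalent to $\max_\ell\lambda_\ell^2/\sum_\ell\lambda_\ell^2\to0$, the usual requirement that no unit dominate. The number of times a unit is reused is not otherwise restricted. Under Condition \ref{c:mono}, part (b) allows $L=\infty$. For other scores, $L=\lceil\sum_iw_i/(\nu\rho)^{1/2}\rceil$ works whenever $\sigma\asymp\nu$ and $\E(D)\asymp\sum_iw_i$.

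The following quantities measure how fast the two walks move $S$:
\[
\Vd(\by)=\sum_{i,j}d_{ij}(\by)\{S(\by)-S(\tau_{ij}\by)\},\qquad
\Vu(\by)=\sum_{i,j}u_{ij}(\by)\{S(\tau_{ij}\by)-S(\by)\}.
\]
The distance from a least favorable distribution is measured by
\[
\eta_i=\E\sum_{j\ge2}u_{ij}(\bY)\left|\frac{f(\tau_{ij}\bY)}{\Gamma f(\bY)}-1\right| .
\]

\begin{theorem}\label{thm:asy}
Suppose Assumption \ref{a:iid} and Condition \ref{c:asy} hold, and $\E(S)/\sigma\to\zeta\in\mathbb R$. Then $S/\sigma$ converges in distribution to $\mathcal N(\zeta,1)$, and the following hold.
\begin{enumerate}
\item[(i)] If $\E(\Vd)/\sigma^2\to\vd$ and $\E(\Vu)/\sigma^2\to\vu$, with both limits in $(0,\infty)$, then $P_\Gamma-G(S/\sigma)\to0$ in probability, where
\[
G(z)=\frac{\int_0^\infty e^{-zt-\vu t^2/2}\,dt}{\int_0^\infty e^{-zt-\vu t^2/2}\,dt+\int_0^\infty e^{zt-\vd t^2/2}\,dt}.
\]
The power at level $\alpha\in(0,1)$ tends to $\Phi\{\zeta-G^{-1}(\alpha)\}$, where $\Phi$ is the standard normal distribution function.
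\item[(ii)] If $\sum_i\rho_i\eta_i=o(\sigma^2)$, then (i) applies with $\vd=\vu=1$, and
\[
P_\Gamma-\{1-\Phi(S/\sigma)\}\to0\quad\text{in probability}.
\]
\end{enumerate}
\end{theorem}

When $\sigma\asymp\nu$, the hypothesis of (ii) holds if the density ratios of upward swaps are uniformly $\Gamma\{1+o(1)\}$. This covers the case in which $\Gamma$ and these ratios all tend to one. For fixed $\Gamma$, it covers binary outcomes with nondecreasing scores whose treated-to-control odds ratios tend uniformly to $\Gamma$. In these cases the exact test has the limiting power of the normal test that uses every match and knows $\sigma$. For example, take $\Gamma=1$, sets of equal size and $q_{ij}=s(y_{ij})$. Then $S$ is a multiple of the matching estimator of \citet{AI06} for the effect on $s(Y)$ among the treated, and \eqref{eq:p} is an exact version of the normal test based on it.

\subsection{A closed-form bound}

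\begin{theorem}\label{thm:bound}
Suppose Condition \ref{c:mono} holds and $L=\infty$. Let $\delta>0$ bound $|S(\tau_{ij}\by)-S(\by)|$ for all $i$, $j$ and $\by$. If $S\ge\delta$, then every possible path gives
\[
P_\Gamma\le\exp\left\{-\frac{S(S-\delta)}{2\delta D}\right\}.
\]
\end{theorem}

The right side, taken as one when $S<\delta$, is thus a conservative $p$-value that needs no simulation.

\subsection{Nearest neighbor matching with replacement}\label{sec:nn}

We now bound only the unmeasured confounding, through Rosenbaum's population model with parameter $\Lambda\ge1$:
\begin{equation}\label{eq:model}
\frac{\pi_1(x,y)/\pi_0(x,y)}{\pi_1(x,y')/\pi_0(x,y')}\le\Lambda\qquad\text{for all }x,y,y'.
\end{equation}
Matching quality is controlled by the smoothness of the observable density $p_0$.

\begin{assumption}\label{a:smooth}
The covariates lie in a Euclidean space. For a known constant $C$ and all $x,x',y,y'$,
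\[
p_0(y\mid x)\,p_0(y'\mid x')\le e^{C\|x-x'\|}\,p_0(y'\mid x)\,p_0(y\mid x').
\]
\end{assumption}

Match every treated unit to its $M$ nearest controls, and let $h$ be the largest matched distance. Take $\Gamma=\Lambda e^{Ch}$, $L=\infty$ and $q_{ij}=s(y_{ij})$, where $s$ is nondecreasing with values in $[0,1]$. Set $P_\Gamma=1$ if there is no treated unit or there are fewer than $M$ controls.

Let $g_\Lambda(v)=\Lambda v_+-(-v)_+$, and let $e_\Lambda(x)$ solve $\E[g_\Lambda\{s(Y)-e_\Lambda(x)\}\mid X=x,Z=0]=0$. Define
\[
\Delta_\Lambda=\E\{s(Y)-e_\Lambda(X)\mid Z=1\}.
\]
This is the sharp lower bound on $\E\{s(Y^1)-s(Y^0)\mid Z=1\}$ under \eqref{eq:model}; see \citet{Y22}. We use that fact only for interpretation.

\begin{theorem}\label{thm:nn}
Suppose Assumptions \ref{a:iid} and \ref{a:smooth} hold.
\begin{enumerate}
\item[(i)] Under $H_0$ and \eqref{eq:model}, $\Pr(P_\Gamma\le\alpha\mid\G)\le\alpha$ for all $N$, $M$ and $\alpha$.
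\item[(ii)] Fix a distribution with $0<\Pr(Z=1)<1$ for which the support of $X$ given $Z=1$ is compact and lies in the support of $X$ given $Z=0$. If $\Delta_\Lambda>0$, $M\to\infty$ and $M/N\to0$, then $P_\Gamma\to0$ in probability.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:nn} holds in any dimension, and treated units may outnumber controls everywhere.

\section{Extensions}

\subsection{Adaptive inference and matching that uses the outcomes}

Theorem \ref{thm:exact} rests on the last identity in \eqref{eq:rates}, which can instead be taken as a definition. Let $\G$ now omit the matched sets. For every treated unit $t$ and control $c$, let $\tau_{tc}$ exchange their outcomes. Let $d_{tc}(\by)\ge0$ and $\Gamma_{tc}(\by)>0$ be any functions of the whole outcome vector that are determined by $\G$, with $d_{tc}(\by)=0$ when $y_t=y_c$. Put
\[
u_{tc}(\by)=\Gamma_{tc}(\by)\,d_{tc}(\tau_{tc}\by),\qquad D=\sum_{t,c}d_{tc},\qquad U=\sum_{t,c}u_{tc},
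\]
and construct the path and \eqref{eq:p} as before.

\begin{theorem}\label{thm:general}
Theorem \ref{thm:exact} and the first statement of Theorem \ref{thm:valid}(i) hold with $\Gamma$ replaced at step $r$ by $\Gamma_{tc}(\by^{(r-1)})$, where $(t,c)$ is the pair exchanged. With $R_r=f(\by^{(r)})/f(\by^{(r-1)})$, they hold for any positive joint density $f$, whether or not the outcomes are independent.
\end{theorem}

For an adaptive analysis, let $\Gamma_{tc}$ be a bound on the confounding factor in \eqref{eq:R} times an estimate of the matching quality. As in \citet{Li24}, the bound must also absorb the estimation error, but the estimate can be computed from $\by$ itself. For matching that uses the outcomes, such as matching on a prognostic score fitted in the same sample, take
\[
d_{tc}(\by)=(y_t-y_c)_+\,1\{\text{the algorithm, run on $\by$, matches $t$ to $c$}\}.
\]
Computing $U$ then requires rerunning the algorithm for each candidate swap. We claim validity, but no result on power, for these extensions.

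\subsection{Removing the randomization}

Suppose the bias bound holds with probability one, and fix $\kappa_0\in(0,1)$. Let $P^*$ be the $\kappa_0$-quantile of $P_\Gamma$ given the data, divided by $\kappa_0$, as in \citet{MMB09}. If $P^*\le\alpha$, then $\Pr(P_\Gamma\le\kappa_0\alpha\mid\G,\bY)\ge\kappa_0$. By Markov's inequality, this has null probability at most $\alpha$. So $P^*$ is a valid $p$-value that does not depend on a random path. Under Theorem \ref{thm:asy}(i), it equals $G(S/\sigma)/\kappa_0+o_P(1)$, and $\kappa_0$ may be arbitrarily close to one.

\section{Numerical illustration}

We give two examples that can be computed by hand. First, let two treated units share one control, with distinct outcomes, the sign scores above and $L=\infty$. The path runs from a state where the control holds the largest value to one where it holds the smallest. It does so in one step, with weights $(1,\Gamma)$, or in two steps, with weights $(1,2\Gamma,\Gamma^2)$. Suppose the outcomes are exchangeable and $\Gamma=1$. A two-step path is drawn with probability $1/2$ from an extreme state and with probability one from a middle state. Given such a path, $K$ therefore has probabilities $(1/4,1/2,1/4)$, in agreement with Theorem \ref{thm:exact}.

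Second, let $Y^0=m_0(X)+\varepsilon$ and $Y^1=Y^0+\beta$ with $\beta>0$. Here $m_0$ is Lipschitz, $X$ is bounded, $\varepsilon$ is a standard Laplace variable independent of $(X,Z)$, and $\Pr(Z=1\mid X)=1/2$. Assumption \ref{a:smooth} holds, and there is about one control per treated unit. Even with exactly matched pairs, Rosenbaum's test based on the mean difference has power tending to zero once $\Lambda$ exceeds its design sensitivity \citep{R13},
\[
\frac{\E(\beta+\varepsilon-\varepsilon')_+}{\E(\varepsilon'-\varepsilon-\beta)_+}=1+\frac{4\beta e^\beta}{3+\beta},
\]
where $\varepsilon'$ is an independent copy of $\varepsilon$. In Theorem \ref{thm:nn}, let $s$ truncate the outcome to $[-c,c]$ and rescale it. By dominated convergence, $\Delta_\Lambda>0$ for all large $c$ whenever
\[
\Lambda<\frac{\E(\beta-\varepsilon)_+}{\E(\varepsilon-\beta)_+}=1+2\beta e^\beta .
\]
At $\beta=1$, reusing the controls raises the threshold from $3.72$ to $6.44$, while keeping every treated unit and finite-sample validity.

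\section{Discussion}

Disjoint matched sets are not needed for an exact sensitivity analysis. Our power results assume bounded scores, and far from a least favorable distribution the limit $G$ can differ from the normal tail. We have bounded the largest bias and tested sharp nulls. Bounds on quantiles of the biases \citep{WL23} and weak nulls remain to be studied for overlapping sets.

\section*{Supplementary material}

The proofs of all theorems follow the references.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}

\begin{center}
\bf\LARGE Supplementary Material
\end{center}

\section{Technical details for finite-sample validity}

\subsection{Two lemmas}

Let $\bY$ have a positive mass function $F$ on a finite set $\Omega$. Let $d,u:\Omega^2\to[0,\infty)$ satisfy $u(\bx,\bx')=\gamma(\bx,\bx')\,d(\bx',\bx)$ for a positive function $\gamma$. Put $D(\bx)=\sum_{\bx'}d(\bx,\bx')$ and $U(\bx)=\sum_{\bx'}u(\bx,\bx')$. Build the path of \S\ref{sec:path} with the transition probabilities $d/D$ and $u/U$.

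\begin{lemma}\label{lem:path}
Given the path, the probability that $K=k$ is proportional to
\[
F(\by^{(k)})\prod_{r=1}^k\frac{U(\by^{(r-1)})}{\gamma(\by^{(r-1)},\by^{(r)})\,D(\by^{(r)})}.
\]
\end{lemma}

\begin{proof}
Fix a path $(\by^{(0)},\ldots,\by^{(m)})$ of positive probability. Each of its steps has a positive rate in one direction, and hence in both. This path is produced with $K=k$ exactly when $\bY=\by^{(k)}$, the two walks follow it, and they stop at its ends.

For finite $L$, the walks stop there exactly when $J=k+a$ for some $a\in\{0,\ldots,L-m\}$ such that
\[
\{a=0\text{ or }D(\by^{(0)})=0\}\quad\text{and}\quad\{a=L-m\text{ or }U(\by^{(m)})=0\}.
\]
The set of such $a$ does not depend on $k$, and $k+a$ always lies in $\{0,\ldots,L\}$. Since $J$ is uniform, this requirement has a probability $c$ that does not depend on $k$. For $L=\infty$, put $c=1$. The joint probability of the path and $K=k$ is thus
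\[
c\,F(\by^{(k)})\prod_{r=1}^k\frac{d(\by^{(r)},\by^{(r-1)})}{D(\by^{(r)})}\prod_{r=k+1}^m\frac{u(\by^{(r-1)},\by^{(r)})}{U(\by^{(r-1)})}.
\]
Dividing by $c\prod_{r=1}^m\{u(\by^{(r-1)},\by^{(r)})/U(\by^{(r-1)})\}$ gives the result.
\end{proof}

\begin{lemma}\label{lem:order}
Let $K$ and $\bar K$ take values in $\{0,\ldots,m\}$, with probabilities proportional to $\omega_kc_k$ and $\omega_k$, where $\omega_k>0$ and $c_0\ge\cdots\ge c_m>0$. Let $H(k)=\Pr(\bar K\ge k)$. Then $\Pr(K\ge k)\le H(k)$ for all $k$, and $\Pr\{H(K)\le\alpha\}\le\alpha$.
\end{lemma}

\begin{proof}
For $k\ge1$, we have $\sum_{j\ge k}\omega_jc_j\le c_k\sum_{j\ge k}\omega_j$ and $\sum_{j<k}\omega_jc_j\ge c_k\sum_{j<k}\omega_j$. So the odds of $K\ge k$ are at most those of $\bar K\ge k$. The event $H(K)\le\alpha$ is either empty or equal to $\{K\ge k\}$ for some $k$ with $H(k)\le\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

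Condition on $\G$. Since the matching ignores the outcomes, $\bY$ has density $f$. Condition also on the sorted outcomes of every component, which the path determines. Let $\Omega$ be the finite set of vectors with these sorted outcomes. The dominating product measure is invariant under permutations of coordinates, so the conditional mass function of $\bY$ on $\Omega$ is proportional to $f$.

Each $\tau_{ij}$ maps $\Omega$ to itself and is its own inverse, and the functions $\phi_i$ are fixed on $\Omega$. Let $d(\bx,\bx')$ be the sum of $d_{ij}(\bx)$ over all $(i,j)$ with $\tau_{ij}\bx=\bx'$, and define $u$ in the same way. By \eqref{eq:rates}, the row sums are $D$ and $U$, and $u(\bx,\bx')=\Gamma d(\bx',\bx)$. Apply Lemma \ref{lem:path} with $\gamma=\Gamma$, and use $f(\by^{(k)})=f(\by^{(0)})\prod_{r\le k}R_r$. \qed

\subsection{Proof of Theorem \ref{thm:valid}}

The $R_r$ are determined by $\Fp$. Part (i) is Lemma \ref{lem:order} with $c_k=\prod_{r\le k}(R_r/\Gamma)$.

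In (ii), $K=k$ has conditional probability $\omega_k/\sum_j\omega_j=H(k)-H(k+1)$. Given $K=k$, the stated variable is uniform on $(H(k+1),H(k))$. These intervals partition $(0,1)$ up to their endpoints, which proves (ii).

For (iii), let $Y^1=Y^0\in\{0,1\}$ with $\Pr(Y^0=1\mid X,Z)=\Gamma^Z/(1+\Gamma^Z)$. An upward step requires $q_{i1}<\mu_i<q_{ij}$, and hence $y_{i1}=0$ and $y_{ij}=1$. So $y=1$ and $y'=0$ in \eqref{eq:R}, and $R_r=\Gamma$. \qed

\subsection{Proof of Theorem \ref{thm:comp}}

Given $\G$ and the sorted outcomes of all components, the outcome vectors of different components are independent, because $f$ and $\Omega$ factorize. Each path is drawn from its own component with independent random numbers. The pairs consisting of path $b$ and $K_b$ are therefore independent, and Lemma \ref{lem:path} applies to each. If no bias exceeds $\Gamma$, Lemma \ref{lem:order} gives independent couplings with $K_b\le\bar K_b$ for all $b$. \qed

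\begin{remark}\label{rmk:sets}
For disjoint sets, Theorem 4 of \citet{Li24} uses a bias $\Gamma_i$ with the following property. Given $\G$ and the sorted outcomes of all sets,
\[
\Pr(Y_{i1}=v)/\Pr(Y_{i1}=v')\le\Gamma_i\,m_i(v)/m_i(v'),
\]
where $m_i(v)$ is the multiplicity of the value $v$ in set $i$. Our $P_\Gamma$ is also valid when $\max_i\Gamma_i\le\Gamma$. To see this, write $a_i(v)$ and $b_i(v)$ for the quantities in \eqref{eq:mu} attached to $v$. The vector of treated outcomes itself performs walks with the same $D$ and $U$. Its $i$th entry moves down from $v$ to $v'$ at rate $a_i(v)b_i(v')m_i(v')/B_i$, and back up at rate $b_i(v')a_i(v)m_i(v)/A_i$. Lemma \ref{lem:path} applies to these walks with $\gamma=\Gamma m_i(v)/m_i(v')$, and Lemma \ref{lem:order} completes the argument.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}

Condition on $\G$ and the sorted outcomes of all $N$ units, and let $\Omega$ consist of their rearrangements. The conditional mass function is again proportional to $f$, and this does not use independence. Two distinct vectors are related by at most one swap. So Lemma \ref{lem:path} applies with $\gamma(\bx,\tau_{tc}\bx)=\Gamma_{tc}(\bx)$, and Lemma \ref{lem:order} gives validity. \qed

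\section{Technical details for power}

\subsection{Basic bounds}\label{sec:basic}

First, under Condition \ref{c:mono}, an upward step raises one treated outcome and lowers one control outcome, so no $W_i$ decreases. Since $D=\sum_i(W_i)_+$ and $U=\sum_i(-W_i)_+$, along any path
\begin{equation}\label{eq:concave}
D(\by^{(k)})\text{ is nondecreasing in $k$, and }\ \frac{\omega_k}{\omega_{k-1}}=\frac{U(\by^{(k-1)})}{D(\by^{(k)})}\text{ is nonincreasing in }k.
\end{equation}

The remaining bounds do not use Condition \ref{c:mono}. We have $|W_i|\le w_i$, and $W_i$ depends only on the outcomes in $\M_i$. Hence $\sigma^2\le\nu^2$ and $\rho/\sigma\le\epsilon$. Write $\sum_{i\sim k}$ for a sum over ordered pairs. Then $\Vd=\sum_{i\sim k}v^{\mathrm d}_{ik}$ and $\Vu=\sum_{i\sim k}v^{\mathrm u}_{ik}$, where
\[
v^{\mathrm d}_{ik}(\by)=\sum_jd_{ij}(\by)\{W_k(\by)-W_k(\tau_{ij}\by)\},\qquad
v^{\mathrm u}_{ik}(\by)=\sum_ju_{ij}(\by)\{W_k(\tau_{ij}\by)-W_k(\by)\}.
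\]
These terms depend only on the outcomes in $\M_i\cup\M_k$, and are at most $2w_iw_k$ in absolute value. For any set $l$, the sum of $w_iw_k$ over the pairs $i\sim k$ with $i\sim l$ or $k\sim l$ is at most $2\rho\rho_l$. It follows that a swap in set $l$ changes
\begin{equation}\label{eq:change}
D\text{ and }U\text{ by at most }\rho_l,\qquad S\text{ by at most }2\rho_l,\qquad\Vd\text{ and }\Vu\text{ by at most }8\rho\rho_l .
\end{equation}
In particular, $|\Vd|\le2\rho D$.

Finally, let $g_{ik}$ depend only on the outcomes in $\M_i\cup\M_k$, with $|g_{ik}|\le cw_iw_k$. Then $g_{ik}$ is independent of $g_{i'k'}$ unless set $i'$ or $k'$ meets set $i$ or $k$. The sum of $w_{i'}w_{k'}$ over such pairs is at most $4\rho^2$. Therefore
\begin{equation}\label{eq:var}
\Var\Big(\sum_{i\sim k}g_{ik}\Big)\le4c^2\rho^2\nu^2\le4c^2\epsilon^2\sigma^4 .
\end{equation}

\subsection{The $p$-value for fixed data}

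\begin{lemma}\label{lem:fixed}
Let $\epsilon\to0$, and consider nonrandom vectors $\by$ with $S(\by)/\sigma\to z\in\mathbb R$, $\Vd(\by)/\sigma^2\to\vd$ and $\Vu(\by)/\sigma^2\to\vu$, where $\vd,\vu\in(0,\infty)$. Put $D_0=D(\by)$ and $\kappa=D_0/\sigma$. Suppose $L/\kappa\to\infty$, and either $L\epsilon/\kappa\to0$ or Condition \ref{c:mono} holds. Then, given $\bY=\by$, $P_\Gamma\to G(z)$ in probability.
\end{lemma}

\begin{proof}
From $|\Vd|\le2\rho D$ we get
\begin{equation}\label{eq:kappa}
1/D_0=O(\rho/\sigma^2),\qquad1/\kappa=O(\epsilon),\qquad U(\by)=D_0-S(\by)=D_0\{1+o(1)\}.
\end{equation}
Let $T'=L/\kappa$ if $L\epsilon/\kappa\to0$, and let $T'=\epsilon^{-1/2}$ otherwise. Then $T'\to\infty$ and $T'\epsilon\to0$. Put $n=\lceil T'\kappa\rceil$. Let $\bx_0=\by,\bx_1,\ldots$ be the upward walk, run with no limit on its length and independently of $J$. All $o_P(1)$ terms below are uniform over $k\le n$.

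First, we show that the rates barely change. Let $n^*$ be the smaller of $n$ and the first $k$ with $U(\bx_k)<D_0/2$. Given the past, each of the first $n^*$ steps uses set $i$ with probability at most $2w_i/D_0$. Let $Q$ be the sum of $\rho_i$ over the sets used in these steps, counted with repetition. Then
\[
\E(Q)\le2n\nu^2/D_0=O(T'\nu^2/\sigma).
\]
So $\rho Q/\sigma^2=O_P(T'\epsilon)=o_P(1)$, and $Q/D_0=o_P(1)$ by \eqref{eq:kappa}. By \eqref{eq:change}, we have $n^*=n$ with probability tending to one, and
\[
D(\bx_k)/D_0=1+o_P(1),\qquad U(\bx_k)/D_0=1+o_P(1),\qquad\Vu(\bx_k)/\sigma^2=\vu+o_P(1).
\]

Second, we show that $S$ moves linearly. For $k<n^*$, the increment $S(\bx_{k+1})-S(\bx_k)$ has conditional mean $\Vu(\bx_k)/U(\bx_k)=(\sigma/\kappa)\{\vu+o_P(1)\}$. Its conditional second moment is at most
\[
\sum_i(2w_i/D_0)(2\rho_i)^2\le8\rho\nu^2/D_0 .
\]
The martingale of centered increments, stopped at $n^*$, therefore has variance at most $8n\rho\nu^2/D_0=O(T'\epsilon\sigma^2)$. By Doob's maximal inequality, its maximum absolute value is $o_P(\sigma)$. Hence
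\[
S(\bx_k)/\sigma=z+\vu k/\kappa+o_P(1)(1+k/\kappa).
\]

Third, we evaluate the weights. By \eqref{eq:change}, $U(\bx_{k-1})=D(\bx_k)-S(\bx_k)+O(\rho)$. Since $\rho/\sigma\to0$,
\[
\frac{U(\bx_{k-1})}{D(\bx_k)}=1-\frac1\kappa\{z+\vu k/\kappa+o_P(1)(1+k/\kappa)\}.
\]
This tends to one uniformly, because $n/\kappa^2=O(T'\epsilon)$. Taking logarithms gives
\begin{equation}\label{eq:logratio}
\log\frac{U(\bx_{k-1})}{D(\bx_k)}=-\frac1\kappa\{z+\vu k/\kappa+o_P(1)(1+k/\kappa)\}.
\end{equation}
Let $n'=\min(n,L-J)$, with $n'=n$ if $L=\infty$. Then $n'/\kappa\to\infty$ in probability. Summing \eqref{eq:logratio}, we obtain for $k\le n'$ and $t=k/\kappa$
\[
\log(\omega_{K+k}/\omega_K)=-zt-\vu t^2/2+o_P(1)(1+t^2).
\]
Fix $c\in(0,\vu/4)$. With probability tending to one, these ratios lie between the two integrable functions $\exp\{-zt-\vu t^2/2\pm c(1+t^2)\}$. Taking Riemann sums and then letting $c\to0$ gives
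\begin{equation}\label{eq:riemann}
\frac1\kappa\sum_{k=0}^{n'}\frac{\omega_{K+k}}{\omega_K}\to\int_0^\infty e^{-zt-\vu t^2/2}\,dt\quad\text{in probability}.
\end{equation}

Fourth, we bound the rest of the upward walk. If $T'=L/\kappa$, then $n=L$ and nothing remains. Otherwise Condition \ref{c:mono} holds. By \eqref{eq:concave} and by \eqref{eq:logratio} at $k=n$, with probability tending to one every ratio of successive weights after step $n$ is at most $\exp\{-\vu T'/(2\kappa)\}$. Any such steps add at most $\{2/(\vu T')\}\,\omega_{K+n}/\omega_K=o_P(1)$ to the left side of \eqref{eq:riemann}.

For the downward walk $\bx'_0=\by,\bx'_1,\ldots$, the first two arguments apply with $D$ and $\Vd$ in place of $U$ and $\Vu$. They give $S(\bx'_k)/\sigma=z-\vd k/\kappa+o_P(1)(1+k/\kappa)$. Therefore
\[
\log\frac{\omega_{K-k}}{\omega_{K-k+1}}=\log\frac{D(\bx'_{k-1})}{U(\bx'_k)}=\frac1\kappa\{z-\vd k/\kappa+o_P(1)(1+k/\kappa)\}.
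\]
Under Condition \ref{c:mono}, these ratios are nonincreasing in $k$ by \eqref{eq:concave}. The last two arguments, with $J$ in place of $L-J$, show that $\kappa^{-1}\sum_{k<K}\omega_k/\omega_K\to\int_0^\infty e^{zt-\vd t^2/2}\,dt$ in probability. Substituting both limits in \eqref{eq:p} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asy}}

First, we prove asymptotic normality by the standard argument for local dependence. Let $\bar W_i=(W_i-\E W_i)/\sigma$, $\chi_i=\sum_{k\sim i}\bar W_k$ and $\bar S=\sum_i\bar W_i$. The variable $\bar W_i$ is independent of $\bar S-\chi_i$. For any bounded $g$ with $|g'|\le2$ and $|g''|\le2$,
\[
\E\{\bar Sg(\bar S)\}=\sum_i\E[\bar W_i\{g(\bar S)-g(\bar S-\chi_i)\}]=\E\Big\{g'(\bar S)\sum_i\bar W_i\chi_i\Big\}+O(\epsilon),
\]
because $\sum_i|\bar W_i|\chi_i^2\le8\epsilon$. The sum $\sum_i\bar W_i\chi_i$ has mean one, and its variance is $O(\epsilon^2)$ by \eqref{eq:var}. Thus $|\E\{\bar Sg(\bar S)-g'(\bar S)\}|=O(\epsilon)$ uniformly over such $g$. The supremum of this quantity bounds the Wasserstein distance from $\bar S$ to $\mathcal N(0,1)$ \citep[Theorem 3.1]{Ross11}. So $S/\sigma$ converges in distribution to $\mathcal N(\zeta,1)$.

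Second, we prove (i). By \eqref{eq:var}, $\Vd/\sigma^2\to\vd$ and $\Vu/\sigma^2\to\vu$ in probability. Also $\Var(D)\le\nu^2$ and $\E(D)\ge\E(\Vd)/(2\rho)$, so the coefficient of variation of $D$ is $O(\nu\rho/\sigma^2)=O(\epsilon)$. Hence, for some $c_N\to0$, with probability tending to one $\bY$ lies in the set
\[
\mathcal A_N=\{\by:|\Vd(\by)/\sigma^2-\vd|+|\Vu(\by)/\sigma^2-\vu|+|D(\by)/\E(D)-1|\le c_N\}.
\]
Fix $c<\infty$. Any sequence of vectors $\by\in\mathcal A_N$ with $|S(\by)|\le c\sigma$ has a subsequence to which Lemma \ref{lem:fixed} applies. As $G$ is continuous, $P_\Gamma-G(S/\sigma)\to0$ in conditional probability, uniformly over such $\by$. Since $S/\sigma$ is bounded in probability, the convergence also holds when $\bY$ is random. The limiting power follows because $G$ decreases strictly and continuously from one to zero.

Third, we prove (ii). The change of variables $\by\mapsto\tau_{ij}\by$ and \eqref{eq:rates} give, for bounded $g$,
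\[
\E\{d_{ij}(\bY)g(\tau_{ij}\bY)\}=\E\Big\{u_{ij}(\bY)g(\bY)\frac{f(\tau_{ij}\bY)}{\Gamma f(\bY)}\Big\}.
\]
So, for any functions with $|g_j|\le c$,
\[
\Big|\E\sum_jd_{ij}(\bY)g_j(\tau_{ij}\bY)-\E\sum_ju_{ij}(\bY)g_j(\bY)\Big|\le c\,\eta_i .
\]
Recall that $W_i=\sum_j(d_{ij}-u_{ij})$. The choices $g_j=1$, $g_j=W_k$ and $g_j=W_k\circ\tau_{ij}$ give, in turn,
\[
|\E W_i|\le\eta_i,\qquad|\E v^{\mathrm d}_{ik}-\E(W_iW_k)|\le\eta_iw_k,\qquad|\E v^{\mathrm u}_{ik}-\E(W_iW_k)|\le\eta_iw_k .
\]
Since $\sigma^2=\sum_{i\sim k}\{\E(W_iW_k)-\E W_i\,\E W_k\}$, both $\E(\Vd)$ and $\E(\Vu)$ are within $2\sum_i\rho_i\eta_i=o(\sigma^2)$ of $\sigma^2$. Thus $\vd=\vu=1$, and completing the square gives $G(z)=1-\Phi(z)$. \qed

\subsection{Proof of Theorem \ref{thm:bound}}

Let $x=S/\delta$ and $n=\lfloor x\rfloor$. Write $S_k$, $D_k$ and $U_k$ for the values at $\by^{(k)}$. After $j<n$ downward steps, $D_{K-j}\ge S_{K-j}\ge S-j\delta>0$, so the walk continues. Hence $K\ge n$.

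By \eqref{eq:concave}, $\omega_k\le\omega_{k-n}\,\omega_K/\omega_{K-n}$ for all $k\ge K$. Summing over $k\ge K$ gives
\[
P_\Gamma\le\frac{\omega_K}{\omega_{K-n}}=\prod_{j=1}^n\frac{U_{K-j}}{D_{K-j+1}}.
\]
Now $U_{K-j}=D_{K-j}-S_{K-j}\le D_{K-j+1}-(S-j\delta)$ and $D_{K-j+1}\le D$. So the $j$th factor is at most $\exp\{-(S-j\delta)/D\}$. Finally,
\[
\sum_{j=1}^n(S-j\delta)=\frac\delta2\{x(x-1)+(x-n)(n+1-x)\}\ge\frac{S(S-\delta)}{2\delta},
\]
which proves the bound. \qed

\subsection{Proof of Theorem \ref{thm:nn}}

By Bayes' rule, $p_1(y\mid x)/p_0(y\mid x)$ is proportional, as a function of $y$, to $\pi_1(x,y)/\pi_0(x,y)$. For matched $(t,c)$, the bias \eqref{eq:R} therefore equals
\[
\frac{p_0(y\mid X_t)\,p_0(y'\mid X_c)}{p_0(y'\mid X_t)\,p_0(y\mid X_c)}\cdot\frac{\pi_1(X_t,y)/\pi_0(X_t,y)}{\pi_1(X_t,y')/\pi_0(X_t,y')}\le e^{Ch}\Lambda=\Gamma .
\]
Part (i) follows from Theorem \ref{thm:valid}(i). We prove (ii) in three steps.

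First, $h\to0$ in probability. For $r>0$, cover the treated support by finitely many balls of radius $r$ centered in it. Each ball has positive probability given $Z=0$. Since $M/N\to0$, with probability tending to one each ball contains at least $M$ controls, and then $h\le2r$. In particular, $\Gamma\to\Lambda$ in probability.

Second, $S/I\to\Delta_\Lambda$ in probability. Put $e_i=e_\Lambda(X_{i1})\in[0,1]$. The function
\[
\Psi_i(v)=\frac1{M+1}\sum_{j=1}^{M+1}g_\Gamma\{s(Y_{ij})-v\}
\]
vanishes at $\mu_i$ and has slope at most $-1$, so $|\mu_i-e_i|\le|\Psi_i(e_i)|$. Replacing $g_\Gamma$ by $g_\Lambda$ changes $\Psi_i(e_i)$ by at most $\Gamma-\Lambda$. The resulting terms are independent given $\G$, and are at most $\Lambda$ in absolute value.

Integrating Assumption \ref{a:smooth} over $y'$ gives $p_0(y\mid X_{i1})\le e^{Ch}p_0(y\mid X_{ij})$. The total variation distance between these two distributions is thus at most $1-e^{-Ch}\le Ch$. By the definition of $e_i$, each control term has a conditional mean of at most $2\Lambda Ch$ in absolute value. Therefore, for every $i$,
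\[
\E(|\mu_i-e_i|\mid\G)\le(\Gamma-\Lambda)+\Lambda/M+2\Lambda Ch+\Lambda/M^{1/2}.
\]
The right side tends to zero in probability, and hence so does $I^{-1}\sum_i|\mu_i-e_i|$. By the law of large numbers, $I^{-1}\sum_i\{s(Y_{i1})-e_i\}\to\Delta_\Lambda$, which proves the claim.

Third, we apply Theorem \ref{thm:bound}. A swap in set $i$ changes $W_i$ by at most one. In any other set it changes at most one control score, and by at most one. The coefficients in \eqref{eq:mumax} are at most $\Gamma/M$, so we may take $\delta=1+\Gamma I/M=o_P(I)$. Since $D\le I$ and $S/I\to\Delta_\Lambda>0$, we have $S(S-\delta)/(2\delta D)\to\infty$ in probability. Hence $P_\Gamma\to0$ in probability. \qed

\end{document}
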